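\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[A Noncommutative Residue Theorem]{A Residue Theorem for Noncommutative Malcev-Neumann Series}
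\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Xin's residue theorem for Malcev-Neumann series from abelian groups to arbitrary totally ordered groups, over a field of any characteristic. Differential forms become Hochschild cycles, residues take values in group homology, and the Jacobian number becomes the map in homology induced by the initial terms of the change of variables. The residue formula holds for every rational form of top degree. In characteristic zero it also holds for every closed form, of any degree, for which the substitution converges. An example on a free group shows that convergence alone is not enough, even in top degree. For polycyclic groups the substitution always converges, and Jacobi's constant term formula holds for every series.
\end{abstract}
\maketitle

\section{Introduction}

Jacobi's residue formula \cite{jac} tells how the coefficient of $x_1^{-1}\cdots x_n^{-1}$ in a Laurent series behaves under a change of variables. Xin \cite{xin} placed it, together with the version of Cheng et al.\ \cite{cheng}, in the following setting. For a field $K$ and a totally ordered group $G$, the series $\sum_{g\in G}a_gg$ with coefficients in $K$ and well-ordered support form a division ring $K_w[G]$. Its elements are called \emph{Malcev-Neumann series}, or MN-series.

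\begin{thm}[Xin's Residue Theorem]\label{t-xin}
Let $K$ have characteristic zero, and let $G=P\times\ZZ^n$ be a totally ordered abelian group, with $x_1,\dots,x_n$ the basis of $\ZZ^n$. Suppose that the initial term $f_i$ of $F_i\in K_w[G]$ has exponent $b_{ij}$ in $x_j$, and that $\det(b_{ij})\neq0$. If $\Phi(f_1,\dots,f_n)$ is an MN-series, then $\Phi(F_1,\dots,F_n)$ converges, and
$$\Res_{\mathbf x}\Phi(F_1,\dots,F_n)\det\left(\frac{\partial F_i}{\partial x_j}\right)=\det(b_{ij})\,\Res_{\mathbf x}\Phi(x_1,\dots,x_n).$$
\end{thm}

Here $P$ is a group of parameters, and both sides lie in $K_w[P]$. Huang \cite{huang} recast the theorem in terms of differentials and treated fields of any characteristic. Gorchinskiy and Osipov \cite{go} found the transformation law for residues of iterated Laurent series over any commutative ring. In all of these results the group is abelian, although the construction of Malcev and Neumann applies to every ordered group.

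Two difficulties appear when the variables do not commute. There are no determinants with which to state the formula, and the substitution may diverge: on an ordered free group, already $x\mapsto x+x^2$, $y\mapsto y$ diverges on some MN-series.

We obtain a residue theorem for all ordered groups. A change of variables is now a homomorphism $F$ from a group $H$ to the units of $K_w[G]$ whose initial terms give an injection $\rho:H\to G$. The parameters form a central subgroup $P$, which may be trivial. An $n$-form $\omega$ is a Hochschild $n$-cycle, and its residue is a series in the parameters with coefficients in the $n$th homology of $H/P$. The formula reads
$$\Res_G\,\omega(F)=\rho_*\Res_H\,\omega .$$
For $\ZZ^n$ the map $\rho_*$ is multiplication by $\det(b_{ij})$. Theorem \ref{t-main} proves this formula, with no condition on the ordered group $G$, in three cases:
\begin{enumerate}
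\item[(a)] over any field, for all rational forms of top degree, that is, of degree equal to the homological dimension of $H/P$;
\item[(b)] in characteristic zero, for all closed forms of all degrees for which the substitution converges, with no condition on $H$;
\item[(c)] over any field, for top forms with arbitrary series coefficients for which the substitution converges, if $H/P$ is a Poincar\'e duality group.
\end{enumerate}
One might expect the formula for every top form for which the substitution converges. Example \ref{x-free} shows that this is false, so the rationality in (a) cannot be dropped. If $\ZZ^n$ is replaced by a torsion-free polycyclic group, however, every substitution converges, and Theorem \ref{t-xin} survives in its constant term form, with an explicit log Jacobian (Corollary \ref{c-poly}). The abelian case of that corollary is Theorem \ref{t-xin} over any field.

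Several of our tools have earlier sources. The residue extends to MN-series the projection from the Hochschild homology of a group algebra to the homology of the group \cite{burghelea,connes}. For Novikov rings, Hochschild homology was studied by Sch\"utz \cite{schuetz}. In characteristic zero we adapt the Cartan homotopy formula of Rinehart and Goodwillie \cite[Section~4.1]{loday}, with weights read off from the ordering in place of a derivation. In characteristic $p$ we use edgewise subdivision \cite{bhm} in the manner of Kaledin's noncommutative Cartier isomorphism \cite{kaledin}.

Section 2 collects the properties of rational MN-series that we need. Section 3 contains the residue theorem, its proof in characteristic zero, and examples. Section 4 completes the proof in positive characteristic, and Section 5 treats polycyclic groups.

\section{Basic Properties of Rational Malcev-Neumann Series}

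An \emph{ordered group} is a group, written multiplicatively, with a total order invariant under left and right multiplication. We recall some facts from \cite[Chapter~IV]{fuchs}. Roots are unique, so an element that commutes with $g^r$, $r\ne0$, commutes with $g$. The convex subgroups of $G$ form a chain. For $w\ne1$, let $G_w$ be the smallest one containing $w$, and $G_w^-$ the largest one not containing $w$. For $w>1$, H\"older's theorem gives a unique nondecreasing homomorphism
$$\ell_w:G_w\to\RR,\qquad \ell_w(w)=1,$$
and its kernel is $G_w^-$.

For $\Phi\in K_w[G]$, we write $[g]\Phi$ for the coefficient of $g$, $\ord\Phi$ for the least element of $\supp\Phi$, and $\Phi|_X$ for the sum of the terms of $\Phi$ that lie in $X\subseteq G$. We use Neumann's lemmas freely \cite[Section~13.2]{passman}. If $X$ and $Y$ are well-ordered, then so is $XY$, and each of its elements has finitely many factorizations. If $X>1$ is well-ordered, then so is the monoid $X^*$ that it generates, and each element of $X^*$ is given by finitely many words.

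A family $(\Phi_i)$ is \emph{summable} if the union of the supports is well-ordered and each $g$ lies in finitely many of them. Equivalently, there are no distinct indices $i_1,i_2,\dots$ and elements $g_r\in\supp\Phi_{i_r}$ with $g_1\ge g_2\ge\cdots$. By Neumann's lemmas, the pairwise products of two summable families are summable. So are all the finite products formed from one summable family whose members have order $>1$.

Let $H$ be an ordered group. The division subring of $K_w[H]$ generated by $K[H]$ is denoted by $D(H)$, and its elements are called \emph{rational}.

\begin{lem}\label{l-restrict}
If $\Phi\in D(H)$, then $\Phi|_{Cg}\in D(C)g$ for every convex subgroup $C$ and every $g\in H$.
\end{lem}
\begin{proof}
The series with this property form an additive group $E$ containing $K[H]$. For any two series,
\begin{equation}\label{e-cosets}
(\Psi\Phi)|_{Cg}=\sum_{Cu}\Psi|_{Cu}\,\Phi|_{u^{-1}Cg}.
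\end{equation}
The sum is finite, because $u^{-1}Cg$ decreases as $Cu$ increases. The set $u^{-1}Cg$ is a coset of the convex subgroup $u^{-1}Cu$, so the second factor lies in $u^{-1}D(C)g$ when $\Phi\in E$. Hence $E$ is a ring.

To show that $E$ is a division ring, it suffices to invert $\Phi\in E$ with initial term $1$. Put $\Psi=\Phi^{-1}$ in \eqref{e-cosets}. The summands with $Cu>Cg$ vanish, and $\Phi|_{g^{-1}Cg}$ is a nonzero element of $g^{-1}D(C)g$. We can therefore solve for $\Psi|_{Cg}$. Induction on the well-ordered set of cosets meeting $\supp\Psi$ gives $\Psi|_{Cg}\in D(C)g$.
\end{proof}

Call a sequence $x_0,x_1,\dots$ in $H$ a \emph{ray} if, for some $w>1$, all $x_ix_0^{-1}$ lie in $H_w$ and $\ell_w(x_ix_0^{-1})\to+\infty$. A subsequence of a ray is a ray, and
\begin{equation}\label{e-ray}
H_{x_jx_i^{-1}}=H_w\quad\text{for each $i$ and all sufficiently large $j$.}
\end{equation}
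Call $X\subseteq H$ \emph{tame} if every sequence of distinct elements of $X$ has a subsequence that is a ray. A tame set is well-ordered.

\begin{lem}\label{l-tame}
The support of a rational series is tame.
\end{lem}
\begin{proof}
Finite sets are tame, and so are subsets and finite unions of tame sets. It remains to treat products, and $X^*$ for tame $X>1$.

Let $x_iy_i$ be distinct elements of a product of two tame sets. We may assume that each of $(x_i)$ and $(y_i)$ is constant or a ray. They are not both constant, and
$$x_iy_i(x_0y_0)^{-1}=x_ix_0^{-1}\cdot x_0(y_iy_0^{-1})x_0^{-1}.$$
Using the larger of the convex subgroups belonging to the two factors, we see that $(x_iy_i)$ is a ray.

Now let $X>1$ be tame and nonempty. There are finitely many groups $H_x$ with $x\in X$, since a sequence along which they strictly increase has no subsequence satisfying \eqref{e-ray}. We induct on their number. Let $X_1$ consist of the elements giving the largest group, and put $X_0=X\setminus X_1$ and $w=\min X_1$. Then $X^*$ is the union over $m\ge0$ of the tame sets $X_0^*(X_1X_0^*)^m$, and $\ell_w\ge m$ on the $m$th set. A sequence in $X^*$ either has infinitely many terms in one of these sets, or is a ray.
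\end{proof}

If a tame set $X$ has at least two elements, then one of the groups $H_{x'x^{-1}}$, for distinct $x,x'\in X$, is the largest. Otherwise we could fix $x$ and make $H_{x_ix^{-1}}$ strictly increase, contrary to \eqref{e-ray}. Denote the largest group by $C(X)$, and its largest proper convex subgroup by $C(X)^-$. The nonempty intersections of $X$ with the cosets $C(X)^-g$ are proper subsets of $X$, which we call its \emph{parts}.

\begin{lem}\label{l-finite}
Let $X$ be tame.
\begin{enumerate}
\item There is no infinite sequence $X=X_0,X_1,\dots$ in which each $X_{i+1}$ is a part of $X_i$.
\item There are only finitely many cosets $H_x^-x$ with $x\in X$ and $x<1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose $x_i\in X_i\setminus X_{i+1}$. Then $H_{x_jx_i^{-1}}=C(X_i)$ for $j>i$. These groups strictly decrease with $i$, so no subsequence satisfies \eqref{e-ray}.

(2) Otherwise there is a ray of elements $x_i<1$ lying in distinct such cosets. Let $w$ be as in the definition of a ray. If $x_0\in H_w$, then $\ell_w(x_i)\to+\infty$, so eventually $x_i>1$. If $x_0\notin H_w$, then all $x_i$ lie in $H_{x_0}^-x_0$. Both are impossible.
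\end{proof}

We claim no novelty for the next proposition. Such a vanishing result for Hughes-free division rings appears in \cite[Appendix~A]{links}. We include a proof for ordered groups, modeled on Hughes' induction on the complexity of rational expressions \cite{hughes,dhs}.

\begin{prop}\label{p-tor}
$\Tor_i^{K[H]}(D(H),D(H))=0$ for all $i>0$.
\end{prop}
\begin{proof}
Fix $i>0$. For a finite list $U$ of nonzero elements of $D(H)$, let $UK[H]$ be the right module that they generate. Call $(H,U)$ \emph{bad} if the map
$$\Tor_i^{K[H]}(UK[H],D(H))\to\Tor_i^{K[H]}(D(H),D(H))$$
is nonzero. It suffices to show that there is no bad pair.

Suppose that $(H,U)$ is bad. Some member of $U$ is not a monomial, since otherwise $UK[H]$ is free. Let $C$ be the largest of the groups $C(\supp\Phi)$, $\Phi\in U$, and let $N=C^-$. After multiplying the members of $U$ on the right by group elements, we have $U\subseteq D(C)$ by Lemma \ref{l-restrict}. Since $UK[H]=UK[C]\otimes_{K[C]}K[H]$, the displayed map factors through the corresponding map for $(C,U)$, tensored over $D(C)$ with $D(H)$. So $(C,U)$ is bad. Thus the bar complex
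$$D(C)\otimes_KK[C]^{\otimes\bullet}\otimes_KD(C)$$
has an $i$-cycle $z$, with first factors in $UK[C]$, that is not a boundary.

For $\gamma\in C/N$, define a chain map $y\mapsto y_\gamma$ on this complex by
$$(\Phi\otimes g_1\otimes\dots\otimes g_m\otimes\Psi)_\gamma=\sum_{\alpha g_1\cdots g_m\beta=\gamma}\Phi|_\alpha\otimes g_1\otimes\dots\otimes g_m\otimes\Psi|_\beta ,$$
where $\alpha,\beta\in C/N$. The sum is finite. The ring $R=\bigoplus_{Ng\in C/N}D(N)g$ is a directed union of iterated skew Laurent polynomial rings over $D(N)$. It is therefore a left and right Ore domain, with division ring of fractions $D(C)$. Choose nonzero $f,f'\in R$ such that the outer factors of $fzf'$ lie in $R$. Then $fzf'$ is the sum of finitely many $(fzf')_\gamma$, and hence of finitely many cycles $f|_\alpha\,z_\gamma\,f'|_\beta$. As $fzf'$ is not a boundary, some $z_\gamma$ is not a boundary.

It follows that $(C,U')$ is bad for a finite list $U'$ of series $\Phi|_\alpha$, $\Phi\in U$. In passing from $U$ to $U'$, each member with $C(\supp\Phi)=C$ is replaced by its restrictions to finitely many parts of its support, and the other members are unchanged. This step can be repeated forever. By K\"onig's lemma we obtain, up to right translations, an infinite sequence of successive parts. This contradicts Lemmas \ref{l-tame} and \ref{l-finite}(1).
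\end{proof}

\section{The Residue Theorem}

Let $G$ be an ordered group, and let $P$ be a central subgroup such that $\bar G=G/P$ is torsion-free. Let $k$ be the field of fractions of $K[P]$. From now on, tensor products and bimodules are taken over $k$. The \emph{constant term} of a series is $\CT\Phi=\Phi|_P$. It satisfies $\CT\Phi\Psi=\CT\Psi\Phi$.

\begin{dfn}
Let $H$ be a group containing $P$ in its center. A \emph{change of variables} is a homomorphism $F:H\to K_w[G]^\times$ that is the identity on $P$, and for which $\rho=\ord\circ F:H\to G$ is injective. We order $H$ by means of $\rho$, and put $\bar H=H/P$. A series $\Phi=\sum a_hh\in K_w[H]$ is \emph{admissible} if $(F(h))_{h\in\supp\Phi}$ is summable, and then $\Phi(F)=\sum a_hF(h)$.
\end{dfn}

In Theorem \ref{t-xin}, the injectivity of $\rho$ is the condition $\det(b_{ij})\ne0$.

\begin{lem}
The admissible series form a division ring $A_F$ containing $D(H)$, and $\Phi\mapsto\Phi(F)$ is a homomorphism of $k$-algebras.
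\end{lem}
\begin{proof}
The sets $X\subseteq H$ for which $(F(h))_{h\in X}$ is summable include the finite sets. By the facts on summable families in Section 2, they are closed under subsets, finite unions, products, and $X\mapsto X^*$ for $X>1$. This gives the first assertion. The second follows by regrouping the summable family $(F(h)F(h'))$.
\end{proof}

For a $k$-algebra $A$, let $\cC_m(A)=A^{\otimes(m+1)}$ be its Hochschild complex \cite{loday}. We write pure tensors as tuples. For $i<m$ the face $d_i$ multiplies the entries in positions $i$ and $i+1$, and
\begin{align*}
d_m(a_0,\dots,a_m)&=(a_ma_0,a_1,\dots,a_{m-1}),\\
t(a_0,\dots,a_m)&=(-1)^m(a_m,a_0,\dots,a_{m-1}),\\
s(a_0,\dots,a_m)&=(1,a_0,\dots,a_m).
\end{align*}
The boundary is $b=\sum(-1)^id_i$. Connes' operator
$$B=(1-t)s(1+t+\dots+t^m)$$
anticommutes with $b$, and plays the role of the exterior derivative.

\begin{dfn}
An \emph{$n$-form} over $A$ is an element $\omega\in\cC_n(A)$ with $b\omega=0$. It is \emph{closed} if $B\omega$ is a boundary. A form over $D(H)$ is called \emph{rational}. For a form $\omega$ over $A_F$, we obtain $\omega(F)$ by substituting in every entry.
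\end{dfn}

When $A$ is commutative, the usual form $a_0\,da_1\wedge\dots\wedge da_n$ corresponds to $\sum_\sigma\sgn(\sigma)(a_0,a_{\sigma(1)},\dots,a_{\sigma(n)})$.

Let $\cN_m$ be the set of tuples $(g_0,\dots,g_m)$ in $\bar G$ with product $1$, with faces defined as above. Identifying such a tuple with $[g_1|\cdots|g_m]$ turns $K[\cN_\bullet]$ into the bar complex, whose homology is $H_\bullet(\bar G;K)$. For a $K$-vector space $V$, let $V_w[P]$ be the space of series on $P$ with coefficients in $V$ and well-ordered support. It is a $k$-vector space, and the homology of a complex $V_w[P]$ can be computed one coefficient at a time.

\begin{dfn}
The formula
$$(\Phi_0,\dots,\Phi_m)\mapsto\sum_{g_0\cdots g_m\in P}\Bigl(\prod_i[g_i]\Phi_i\Bigr)(\bar g_0,\dots,\bar g_m)\cdot g_0\cdots g_m$$
defines a chain map $\cC_\bullet(K_w[G])\to K[\cN_\bullet]_w[P]$. The class of the image of an $n$-form $\omega$ is its \emph{residue}
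$$\Res_G\,\omega\in H_n(\bar G;K)_w[P].$$
\end{dfn}

In the setting of Theorem \ref{t-xin} we have $H_n(\ZZ^n;K)=K$, and the residue of $\Phi\,dx_1\wedge\dots\wedge dx_n$ is $\Res_{\mathbf x}\Phi$.

We write $\hd\bar H\le n$ if $H_m(\bar H;M)=0$ for all $m>n$ and all $K[\bar H]$-modules $M$. This holds, for instance, if $\bar H$ has a classifying space of dimension $n$, and it passes to subgroups.

\begin{thm}[Residue Theorem]\label{t-main}
Let $K$ be any field, $F:H\to K_w[G]^\times$ a change of variables, and $\omega$ an $n$-form over $A_F$. Then
\begin{equation}\label{e-main}
\Res_G\,\omega(F)=\rho_*\Res_H\,\omega
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(a)] $\hd\bar H\le n$, and $\omega$ is rational.
\item[(b)] $K$ has characteristic zero, and $\omega$ is closed.
\item[(c)] $\bar H$ is a Poincar\'e duality group of dimension $n$, and $\omega\in A_F\otimes D(H)^{\otimes n}$.
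\end{enumerate}
\end{thm}

We prepare the proof with three lemmas. The first describes the rational forms. Write $D=D(H)$.

\begin{lem}\label{l-compare}
Let $M$ be a $D$-bimodule, with $\bar H$ acting by conjugation. Then
\begin{equation}\label{e-bar}
\Phi\,[h_1|\cdots|h_m]\mapsto(\Phi\cdot(h_1\cdots h_m)^{-1},h_1,\dots,h_m)
\end{equation}
induces an isomorphism from $H_\bullet(\bar H;M)$ to the homology of the Hochschild complex $M\otimes D^{\otimes\bullet}$. If $\bar H$ is countable and $\hd\bar H\le n$, then $D$ has a projective bimodule resolution of finite length.
\end{lem}
\begin{proof}
Let $L$ be the $k$-span of $H$ in $D$. A transversal of $P$ in $H$ is a $k$-basis of $L$, so \eqref{e-bar} is an isomorphism of the bar complex of $\bar H$ onto $M\otimes L^{\otimes\bullet}$. Since $L$ is a central localization of $K[H]$, Proposition \ref{p-tor} gives $\Tor_i^L(D,D)=0$ for $i>0$. Also $D\otimes_LD=D$, because the elements $a$ with $a\otimes1=1\otimes a$ form a division ring containing $L$. Hence $D\otimes L^{\otimes\bullet}\otimes D$ is a free bimodule resolution of $D$. This proves the first assertion.

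The same resolution identifies the Hochschild cohomology of $D$ with values in $M$ with $H^\bullet(\bar H;M)$. For countable $\bar H$ with $\hd\bar H\le n$, the latter vanishes above degree $n+1$ \cite[Theorem~4.6]{bieri}.
\end{proof}

Next we record which term of $\omega$ produces each term of $\omega(F)$. Identify $H$ with $\rho(H)$, and consider the monoid
$$\cM=\{(h,g)\in H\times G:\ g\ge h\}.$$
A \emph{term} is a tuple $\tau=(y_0,\dots,y_m)$ of elements $y_i=(h_i,g_i)\in\cM$ such that $|\tau|=g_0\cdots g_m$ lies in $P$. Let $Y_m$ be the set of classes $\bar\tau$ of terms, where entries may be multiplied by $(\pi,\pi)$ with $\pi\in P$. The operators $d_i,t,s,b,B$ act on $K[Y_\bullet]$ by the formulas above. Define $T:\cC_m(A_F)\to K[Y_m]_w[P]$ by
\begin{equation}\label{e-T}
T(\Phi_0,\dots,\Phi_m)=\sum_\tau\Bigl(\prod_i[h_i]\Phi_i\cdot[g_i]F(h_i)\Bigr)\,\bar\tau\cdot|\tau|.
\end{equation}
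By admissibility, the values $|\tau|$ that occur form a well-ordered set, and each occurs finitely often. The map $T$ is $k$-linear and commutes with $t$ and $s$. It commutes with the faces because $F(hh')=F(h)F(h')$.

Let $q:Y_m\to\cN_m$ keep the second coordinates. Call $X\subseteq Y$ \emph{saturated} if $X$ and its complement are both stable under faces, cyclic rotations and $s$. For such $X$, let $T_X$ be the part of \eqref{e-T} with $\bar\tau\in X$, and put $R_X=qT_X$. This is a chain map. The set $Y^+$ of classes with $g_i>h_i$ for at least one $i$ is saturated.

\begin{lem}\label{l-error}
The difference $\Res_G\,\omega(F)-\rho_*\Res_H\,\omega$ is the class of $R_{Y^+}(\omega)$.
\end{lem}
\begin{proof}
The class of $qT(\omega)$ is $\Res_G\,\omega(F)$. If $g_i=h_i$ for all $i$, then $\prod_i[g_i]F(h_i)$ is the initial coefficient of $F(h_0\cdots h_m)=|\tau|$, which is $1$. So the terms outside $Y^+$ contribute $\rho_*\Res_H\,\omega$.
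\end{proof}

\begin{lem}\label{l-zero}
Let $K$ have characteristic zero. If $y\in K[Y_n^+]$ is a cycle and $By$ is a boundary, then $qy$ is a boundary.
\end{lem}
\begin{proof}
For $\tau\in Y_m^+$, put
$$v_i=(h_0\cdots h_{i-1})\,g_ih_i^{-1}\,(h_0\cdots h_{i-1})^{-1},\qquad w=v_0\cdots v_m .$$
Then $w=|\tau|(h_0\cdots h_m)^{-1}>1$ and $1\le v_i\le w$. The real numbers $\ell_w(v_i)$ are therefore defined, and their sum is $1$. Fix a $\QQ$-linear map $\RR\to\QQ$ sending $1$ to $1$, and let $\lambda_i(\tau)\in K$ be the image of $\ell_w(v_i)$. We call it the \emph{weight} of the $i$th entry.

An entry $(1,1)$ has weight zero, and multiplying two adjacent entries adds their weights. Moving the entry $y_0$ to the end conjugates $w,v_1,\dots,v_m$ by $h_0$. So $y_1,\dots,y_m$ keep their weights, and so does $y_0$, because the sum is $1$.

Define $\iota\tau=\lambda_1(\tau)\,d_0\tau$. For $m\ge2$, with $\lambda_i=\lambda_i(\tau)$,
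$$\iota b\tau=\lambda_2d_0d_0\tau-(\lambda_1+\lambda_2)d_0d_1\tau+\lambda_1\sum_{i\ge2}(-1)^id_0d_i\tau=-b\iota\tau .$$
Moreover $\iota s\tau=\lambda_0(\tau)\tau$ and $\iota ts\tau=0$ in every degree. Hence, with indices taken modulo $m+1$,
$$\iota B\tau=\sum_{i=0}^m\lambda_{-i}(\tau)\,t^i\tau\equiv\tau\pmod{\operatorname{im}(1-t)}.$$
If $By=by'$, it follows that $y\equiv-b\iota y'$ modulo the image of $1-t$.

The map $(g_0,\dots,g_m)\mapsto(g_0,g_0g_1,\dots,g_0\cdots g_m)$ identifies $\cN_m$ with $\bar G^{m+1}$ modulo left translation. Under it, $K[\cN_\bullet]$ becomes the homogeneous bar complex, and $t$ becomes a cyclic permutation multiplied by its sign. Averaging over all signed permutations is a chain map that induces the identity on homology and kills the image of $1-t$. So the class of $qy$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
In case (b), every coefficient of $T_{Y^+}(\omega)$ satisfies the hypothesis of Lemma \ref{l-zero}, and \eqref{e-main} follows from Lemma \ref{l-error}.

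In case (a), Lemma \ref{l-compare} shows that $\cC(D)$ has no homology in degree $n+1$. So $\omega$ is closed, and (b) applies if the characteristic is zero. Positive characteristic is treated in Section 4.

Finally we deduce (c) from (a). Both sides of \eqref{e-main} vanish on boundaries. By Lemma \ref{l-compare} with $M=A_F$, and by Poincar\'e duality \cite[Section~VIII.10]{brown}, we may take $\omega$ to be the image of $\Phi z$ under \eqref{e-bar}. Here $z$ is a fundamental cycle, and $\Phi\in A_F$ satisfies $h\Phi h^{-1}=\epsilon(h)\Phi$, where $\epsilon$ is the orientation character. Conjugation by $h$ is then an order automorphism of the well-ordered set $\supp\Phi$, hence the identity. So $\supp\Phi$ is central, and $\epsilon=1$ in $K$ unless $\Phi=0$. Each monomial of $\Phi$ thus gives a rational form, to which (a) applies. Only finitely many monomials contribute to the coefficient of a given $\pi\in P$ on either side of \eqref{e-main}, so we may add the results.
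\end{proof}

We take $P=1$ in the following examples. The first two illustrate (a) and (b).

\begin{exa}\label{x-rational}
Let $H$ be free on $y_1,\dots,y_r$, so that $\hd H\le1$. A homomorphism $c:G\to(K,+)$ defines a derivation $\partial$ of $K_w[G]$ by $\partial g=c(g)g$. Suppose that the rational series $\Phi_i$ satisfy $\sum_i\Phi_iy_i=\sum_iy_i\Phi_i$. Then $\sum_i(\Phi_i,y_i)$ is a $1$-form, and pairing \eqref{e-main} with $c$ gives
$$\CT\sum_i\Phi_i(F)\,\partial F(y_i)=\sum_ic(\ord F(y_i))\,\CT\Phi_iy_i .$$
For $r=1$ the condition on $\Phi_1$ is empty, and for $G=\ZZ$ this is Jacobi's formula in one variable.
\end{exa}

\begin{exa}
Let $K$ have characteristic zero. Suppose that $U,V\in K_w[G]^\times$ commute with $Q=UVU^{-1}V^{-1}$, and that $\ord Q\ne1$. Then $\CT Q^m=0$ for all $m\ne0$.

Indeed, $U$ and $V$ define a homomorphism $F$ on the Heisenberg group $H$, sending a generator $u$ of the center to $Q$. The map $\rho$ is injective, since it is injective on the center. Up to a boundary, $B(u^m)$ is the image under \eqref{e-bar} of the cycle $u^m[u^m]$. The class of this cycle in $H_1(H;Ku^m)\cong H_1(H;K)$ is zero, because $u$ is a commutator. So $u^m$ is a closed $0$-form, and (b) applies.
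\end{exa}

The next two examples show that neither hypothesis in (a), and neither hypothesis in (b), can be omitted.

\begin{exa}
Let $H=G=\langle x\rangle$ with $x>1$, and let $F(x)=x+x^2$. The rational $0$-form $x^{-1}$ has residue $0$, while $\CT F(x)^{-1}=-1$. In characteristic $p$, the $0$-form $x^{-p}$ is closed, and again $\CT F(x)^{-p}=-1$.
\end{exa}

\begin{exa}\label{x-free}
Over every field, \eqref{e-main} fails for some admissible form of top degree. Let $H=G$ be free on $a,x,y$, with any ordering. After inverting generators if necessary, we have $a<1$, $xax^{-1}>a$ and $yay^{-1}>a$. Then
$$U=\sum_{r\ge0}x^rax^{-r},\qquad V=\sum_{r\ge0}y^ray^{-r}$$
are MN-series, and $U-xUx^{-1}=a=V-yVy^{-1}$. So
$$\omega=(Ux^{-1},x)-(Vy^{-1},y)$$
is a $1$-form. Its residue is zero, because $\CT U=\CT V=0$.

Let $u=1+a^{-1}$, and define $F(a)=a$, $F(x)=uxu^{-1}$ and $F(y)=y$. Then $\rho$ is the identity. As $u$ commutes with $a$, we have $F(x^rax^{-r})=ux^rax^{-r}u^{-1}$. Hence all entries of $\omega$ are admissible, and $U(F)=uUu^{-1}$.

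Let $c$ be the exponent sum in $a$, let $\partial$ be as in Example \ref{x-rational}, and put $\eta=u^{-1}\partial u=-a^{-1}u^{-1}$. Then $\partial F(y)=0$ and $\partial F(x)=u(\eta x-x\eta)u^{-1}$. Therefore
\begin{align*}
\langle c,\Res_G\,\omega(F)\rangle&=\CT Ux^{-1}(\eta x-x\eta)\\
&=\CT(xUx^{-1}-U)\eta=\CT u^{-1}=1 .
\end{align*}
\end{exa}

\section{The Case of Positive Characteristic}

In this section $K$ has characteristic $p>0$, and we prove Theorem \ref{t-main}(a). For abelian groups one can lift the coefficients of $F$ to characteristic zero, as Huang does \cite{huang}. Here the lifted series need not satisfy the relations of $H$. We use a Frobenius argument instead.

We recall the $p$-fold edgewise subdivision \cite[Sections~1--2]{bhm}. For a cyclic module $M$, such as $\cC(A)$ or $K[\cN]$, it is the simplicial module $(\operatorname{sd}M)_m=M_{p(m+1)-1}$. A tuple is regarded as $p$ blocks of length $m+1$, and the $i$th face acts at position $i$ of every block. Rotation by one block, without sign, is a simplicial automorphism $\sigma$ with $\sigma^p=1$. We use two standard facts.
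\begin{enumerate}
\item The simplicial map $e=d_0^{(p-1)(m+1)}:\operatorname{sd}M\to M$ induces an isomorphism on homology. Its realization is homotopic to the subdivision homeomorphism.
\item The map $\sigma$ induces the identity on homology. Its realization is part of a circle action.
\end{enumerate}
Put $\nu=1+\sigma+\dots+\sigma^{p-1}=(1-\sigma)^{p-1}$. A superscript $\sigma$ denotes invariants, and a subscript $\sigma$ denotes coinvariants.

In the next two lemmas we assume that $\bar H$ is countable and $\hd\bar H\le n$. We write $\cC=\cC(D)$ and $S=\operatorname{sd}\cC$, so that $S_m=\cC_m^{\otimes p}$. Let $\cC'=k\otimes_{\Fr}\cC$ be the extension of scalars along the Frobenius map of $k$.

A basis of $\cC_m$ splits $S_m$ into a free $k[\sigma]$-module and the span of the $p$th tensor powers of the basis vectors. The map $x\mapsto x^{\otimes p}$ is additive modulo $\nu S$, and it commutes with the faces on pure tensors. So $\mu\otimes x\mapsto\mu x^{\otimes p}$ gives isomorphisms of complexes
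\begin{equation}\label{e-tate}
\cC'\cong S^\sigma/\nu S,\qquad \cC'\cong\ker(\nu:S_\sigma\to\nu S).
\end{equation}
This is the starting point of \cite{kaledin}. We combine it with the exact sequences of Smith theory.

\begin{lem}\label{l-smith}
Every $n$-cycle of $\cC$ is homologous to $e\xi$ for some cycle $\xi\in S^\sigma$.
\end{lem}
\begin{proof}
We first show, by an argument of Dold and Puppe \cite{dp}, that $H_m(S_\sigma)=0$ for large $m$. For a bimodule $M$, let $\Pi(M)$ be the quotient of $M\otimes_D\dots\otimes_DM$, with $p$ factors, by commutators with $D$ and by cyclic permutation. The functor $\Pi$ takes the simplicial bar resolution $D^{\otimes(\bullet+2)}$ to $S_\sigma$. By Lemma \ref{l-compare}, $D$ has a projective bimodule resolution $Q$ of some finite length $l$. By the Dold--Kan correspondence, the bar resolution is simplicially homotopy equivalent to the simplicial bimodule $\tilde Q$ with $\tilde Q_m=\bigoplus_{[m]\twoheadrightarrow[i]}Q_i$. Any functor preserves simplicial homotopies, so $S_\sigma$ has the homology of $\Pi(\tilde Q)$. If $m>pl$, any $p$ monotone surjections from $[m]$ to sets $[i]$ with $i\le l$ identify a common pair of consecutive points. So $\Pi(\tilde Q_m)$ is spanned by degenerate elements, and $H_m(S_\sigma)=0$.

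Put $I=(1-\sigma)S$. By \eqref{e-tate} we have exact sequences
\begin{align*}
&0\to\cC'\to S_\sigma\to\nu S\to0,&&0\to\nu S\to S^\sigma\to\cC'\to0,\\
&0\to S^\sigma\to S\to I\to0,&&0\to I\to S\to S_\sigma\to0 .
\end{align*}
By Lemma \ref{l-compare}, the complexes $\cC'$ and $S$ have no homology above degree $n$. So for $m>n$ the four sequences give, in turn,
$$H_m(S_\sigma)\hookrightarrow H_m(\nu S)\hookrightarrow H_m(S^\sigma)\cong H_{m+1}(I)\cong H_{m+2}(S_\sigma).$$
Iterating, we find $H_{n+1}(S_\sigma)=0$. Hence $H_n(I)\to H_n(S)$ is injective. The composite $H_n(S)\to H_n(I)\to H_n(S)$ is $1-\sigma=0$, so the first map is zero. Therefore $H_n(S^\sigma)\to H_n(S)\cong H_n(\cC)$ is onto.
\end{proof}

For a tuple $\tau$, let $\tau^p$ be the concatenation of $p$ copies of $\tau$.

\begin{lem}\label{l-frob}
Let $X,X'\subseteq Y$ be saturated, and suppose that $\tau\in X'$ if and only if $\tau^p\in X$. If $R_{X'}$ induces zero on $H_n(\cC)$, then so does $R_X$.
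\end{lem}
\begin{proof}
Let $W=\operatorname{sd}K[\cN]$. Since $\bar G$ is torsion-free, the basis tuples of $W$ fixed by $\sigma$ are exactly the $\beta^p$ with $\beta\in\cN$. Define $\delta:K[\cN]\to W^\sigma$ by $\delta\beta=\beta^p$. Let
$$r:W^\sigma\to W^\sigma/\nu W\cong K[\cN]$$
be the chain map that reads off the coefficients of these tuples. Both $e\delta$ and $r\delta$ are the identity. By fact (1), $W/\operatorname{im}\delta$ is exact. It is a nonnegatively graded complex of free $K[\sigma]$-modules, so it is contractible, and its complex of invariants $W^\sigma/\operatorname{im}\delta$ is exact too. Thus $\delta$ induces an isomorphism onto the homology of $W^\sigma$, and $e$ and $r$ agree on that homology.

Let $\Fr$ be the additive chain map of $K[\cN]_w[P]$ that sends $\sum a\,\beta\cdot\pi$ to $\sum a^p\beta\cdot\pi^p$. We claim that
\begin{equation}\label{e-frob}
rR_X(x^{\otimes p})=\Fr R_{X'}(x)\qquad(x\in\cC_m).
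\end{equation}
Both sides are additive in $x$, because $rR_X$ kills $\nu S$. So let $x$ be a pure tensor. The coefficient of $\beta\cdot\pi$ on the left is a finite sum, as in \eqref{e-T}, over the terms $\tau$ with $\bar\tau\in X$, $q\bar\tau=\beta^p$ and $|\tau|=\pi$. Rotation by one block permutes these terms and preserves their coefficients. The orbits of size $p$ contribute zero. The fixed terms are the $\tau_1^p$ with $\bar\tau_1\in X'$, $q\bar\tau_1=\beta$ and $|\tau_1|^p=\pi$. The coefficient of $\tau_1^p$ is the $p$th power of that of $\tau_1$. This proves \eqref{e-frob}.

Now let $\xi\in S^\sigma$ be an $n$-cycle. Its image in $\cC'$ is a cycle. By \eqref{e-tate} and the exactness of extension of scalars, $\xi\equiv\sum_j\mu_jx_j^{\otimes p}$ modulo $\nu S$, with $\mu_j\in k$ and cycles $x_j\in\cC_n$. In homology,
$$R_X(e\xi)=eR_X(\xi)=rR_X(\xi)=\sum_j\mu_j\Fr R_{X'}(x_j)=0 .$$
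Lemma \ref{l-smith} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}(a) in characteristic $p$]
We no longer assume that $\bar H$ is countable. By Lemma \ref{l-compare}, classes of rational $n$-forms are elements of $H_n(\bar H;D)$. Let $\Delta(\omega)\in H_n(\bar G;K)$ be the coefficient of $1\in P$ in the class of $R_{Y^+}(\omega)$. By Lemma \ref{l-error} and $k$-linearity, it suffices to prove that $\Delta=0$.

A term that contributes to $\Delta$ from a chain $\Phi[h_1|\cdots|h_n]$ satisfies
\begin{equation}\label{e-polar}
h_0\cdots h_n\in\supp\Phi,\qquad h_0\cdots h_n<g_0\cdots g_n=1 .
\end{equation}
By Lemmas \ref{l-restrict}, \ref{l-tame} and \ref{l-finite}(2),
$$D=D_+\oplus\bigoplus_\Gamma D_\Gamma .$$
Here $D_+$ consists of the rational series supported on elements $\ge1$, the index $\Gamma$ runs over the cosets $H_h^-h$ with $h<1$, and $D_\Gamma=D(H_h^-)h$. Conjugation preserves $D_+$ and permutes the $D_\Gamma$. By \eqref{e-polar}, $\Delta$ vanishes on $H_n(\bar H;D_+)$. By Shapiro's lemma, it remains to consider a cycle $\omega$ of the stabilizer of one coset $\Gamma=H_h^-h$, with coefficients in $D_\Gamma$.

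The stabilizer in $H$ contains $P$ and $H_h$. Only finitely many of its elements are needed to write down $\omega$ and its rational coefficients. Replacing $H$ by the subgroup generated by these elements, $h$ and $P$, we may assume that $\bar H$ is finitely generated and that every conjugate of $h$ under $H$ lies in $G_h^-h$. Then conjugation by $H$ preserves $G_h$ and $\ell=\ell_{h^{-1}}:G_h\to\RR$. Put $\ell(g)=\infty$ for $g>1$ outside $G_h$. The function
$$\phi(x,g)=\ell(gx^{-1})$$
is now a monoid homomorphism $\cM\to[0,\infty]$ that vanishes on the pairs $(\pi,\pi)$. So for real $\alpha>0$, the set
$$X_\alpha=\Bigl\{(y_0,\dots,y_m)\in Y:\ \sum_i\phi(y_i)=\alpha\Bigr\}$$
is a saturated subset of $Y^+$, and $\tau^p\in X_\alpha$ if and only if $\tau\in X_{\alpha/p}$. By \eqref{e-polar}, each term contributing to $\Delta(\omega)$ has $\sum_i\phi(y_i)=-\ell(h_0\cdots h_n)=1$. It is therefore enough to show that $R_{X_1}$ induces zero on $H_n(\cC)$.

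Choose finitely many elements that generate $H$, as a monoid, together with $P$. Their images under $F$ have well-ordered supports. So there is an $\varepsilon>0$ such that $\phi(x,g)\notin(0,\varepsilon)$ whenever $x$ is one of these elements and $g\in\supp F(x)$. Since $\phi$ is additive and nonnegative, the same holds for every $x\in H$. Hence $R_{X_\alpha}=0$ for $0<\alpha<\varepsilon$. Choose $j$ with $p^{-j}<\varepsilon$. Applying Lemma \ref{l-frob} $j$ times shows that $R_{X_1}$ induces zero on $H_n(\cC)$.
\end{proof}

\section{Jacobi's Formula for Polycyclic Groups}

We now derive an identity for constant terms in which $\Phi$ is an arbitrary series. The field $K$ is again arbitrary. Fix an $n$-cocycle $c:\bar G^n\to K$ and an $n$-cycle $z=\sum_{\mathbf h}z_{\mathbf h}[h_1|\cdots|h_n]$ of $\bar H$ over $K$. For $\Psi_i\in K_w[G]$, put
$$c\{\Psi_1,\dots,\Psi_n\}=\sum_{g_1,\dots,g_n}c(\bar g_1,\dots,\bar g_n)\Bigl(\prod_i[g_i]\Psi_i\Bigr)g_1\cdots g_n .$$

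\begin{dfn}
The \emph{Jacobian number} of $F$ is $j(F)=\langle c,\rho_*z\rangle$. The \emph{log Jacobian} $LJ(F)$ is the restriction to the center of $G$ of the series
$$\Theta=\sum_{\mathbf h}z_{\mathbf h}\,F(h_1\cdots h_n)^{-1}\,c\{F(h_1),\dots,F(h_n)\}.$$
\end{dfn}

These names agree with Xin's. For $G=H=P\times\ZZ^n$ and $F(x_i)=F_i$, take $c(g_1,\dots,g_n)=\prod_i\deg_{x_i}g_i$ and $z=\sum_\sigma\sgn(\sigma)[x_{\sigma(1)}|\cdots|x_{\sigma(n)}]$. Then
\begin{equation}\label{e-classical}
j(F)=\det(b_{ij}),\qquad LJ(F)=\frac{x_1\cdots x_n}{F_1\cdots F_n}\det\left(\frac{\partial F_i}{\partial x_j}\right).
\end{equation}

\begin{thm}\label{t-jacobi}
Suppose that $\hd\bar H\le n$, that $\rho(H)$ has finite index in $G$, and that every series in $K_w[H]$ is admissible. Then for all $\Phi\in K_w[H]$,
\begin{equation}\label{e-jacobi}
\CT\,\Phi(F)\,LJ(F)=j(F)\,\CT\Phi .
\end{equation}
\end{thm}
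\begin{proof}
By summability, we may take $\Phi=h\in H$.

If $h$ is not central, choose $x\in H$ with $xhx^{-1}>h$. The elements $x^rhx^{-r}$, $r\ge0$, strictly increase, so the series $F(x^rhx^{-r})LJ(F)$ form a summable family. They are conjugate to one another, and so they have the same constant term. That constant term must be zero, as is $\CT h$.

If $h$ is central, then $F(h)$ is supported in the center of $G$. To see this, subtract the central terms. A nonzero remainder would commute with $F(H)$, so its order would commute with $\rho(H)$. It would then commute with a positive power of every element of $G$, and be central, which is absurd. Hence $\CT F(h)LJ(F)=\CT F(h)\Theta$. Let $\omega$ be the image of the cycle $hz$ under \eqref{e-bar}. Then
$$\langle c,\Res_G\,\omega(F)\rangle=\CT F(h)\Theta,\qquad\Res_H\,\omega=z\,\CT h,$$
and Theorem \ref{t-main}(a) gives the result.
\end{proof}

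For polycyclic groups the admissibility is automatic. We use Bergman's conjugacy theorem \cite{bergman}: every nonzero $\Psi\in K_w[G]$ is conjugate, by a series with initial term $1$, to a series supported in the centralizer of $\ord\Psi$.

\begin{thm}[Composition Law]\label{t-comp}
If $\bar G$ is polycyclic, then every series in $K_w[H]$ is admissible, for every change of variables $F$.
\end{thm}
\begin{proof}
Write $G=G_0P$ with $G_0$ finitely generated. As $\bar G$ is finitely presented, the central subgroup $G_0\cap P$ is finitely generated. So $G_0$ and $G'=[G,G]=[G_0,G_0]$ are polycyclic. Comparing the Hirsch lengths of the groups $G'\cap G_w$, we see that there are finitely many groups $G_w$ with $1\ne w\in G'$. Conjugation permutes this finite chain, and so fixes each member. These groups and the corresponding $G_w^-$ give a chain
$$1=N_0\subseteq N_1\subseteq\dots\subseteq N_l=G$$
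of normal convex subgroups. Each factor either has the form $G_w/G_w^-$, or satisfies $N_i\cap G'\subseteq N_{i-1}$ and is therefore central.

Identify $H$ with $\rho(H)$, and put $H_i=H\cap N_i$. Each $H_i$ is generated by $H_i\cap P$ and a finite set. We show by induction on $i$ that $F$ is summable on every well-ordered subset of $H_i$. We may assume $H_i\neq H_{i-1}$. Put $N=N_i$ and $M=N_{i-1}$, and let $W\supseteq N$ be the centralizer of $N/M$ in $G$. Let $E$ be the monoid generated by the supports of $F(y)y^{-1}$, where $y$ runs over the finitely many generators of $H_i$ and their inverses. It is well-ordered, and $\supp F(y)\subseteq EN$ for all $y\in H_i$.

We first arrange that $\supp F(y)\subseteq W$ for all $y\in H_i$. There is nothing to do unless $N/M=G_w/G_w^-$, with $w>1$. Put $\ell=\ell_w$. Conjugation by $g\in G$ multiplies $\ell$ by a number $\mu(g)>0$, and $W=\ker\mu$. Choose $x\in H_i\setminus M$. Conjugating $F$ by a series with initial term $1$ affects neither $\rho$ nor summability. So by Bergman's theorem we may assume that $\supp F(x)\subseteq W$, with $E$ formed from the conjugated $F$.

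Suppose that some $F(y)$, $y\in H_i$, has a term outside $W$. Let $uN$ be the least coset outside $W$ that meets one of these supports. It exists because they all lie in $EN$. Put $F_0(y)=F(y)|_N$, which is multiplicative on $H_i$, and define
$$y\cdot\Psi=F_0(y)\Psi F_0(y)^{-1},\qquad\delta(y)=F(y)|_{uN}\,F_0(y)^{-1}.$$
The smaller cosets that occur lie in $W$, so no product of two of them is $uN$. Therefore
$$\delta(yy')=\delta(y)+y\cdot\delta(y').$$
Also $\delta$ vanishes at $x$ and on $H_i\cap P$. For $\Psi$ supported in $uN$, put $v(\Psi)=\ell((\ord\Psi)u^{-1})$, with $v(0)=\infty$. Then
\begin{equation}\label{e-shift}
v(y\cdot\Psi)=v(\Psi)+(1-\mu(u))\,\ell(y),\qquad\mu(u)\ne1 .
\end{equation}
Thus $H_{i-1}$ preserves $v$, and $v\circ\delta$ is bounded below on $H_{i-1}$ by its minimum on the generators. But $\delta(x^ryx^{-r})=x^r\cdot\delta(y)$ for all $r\in\ZZ$. So \eqref{e-shift} forces $\delta=0$ on $H_{i-1}$. For $y\in H_i$ we have $xyx^{-1}\in yH_{i-1}$, whence $x\cdot\delta(y)=\delta(y)$. By \eqref{e-shift} again, $\delta(y)=0$. This contradicts the choice of $uN$.

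We now have $E\subseteq W$, so $\supp F(h)\subseteq EhM$ for all $h\in H_i$. If summability failed on a well-ordered subset, there would be elements $h_1<h_2<\cdots$ of $H_i$ and $g_r\in\supp F(h_r)$ with $g_1\ge g_2\ge\cdots$. In $G/M$ the sequence $g_rh_r^{-1}$ is nonincreasing and lies in the well-ordered image of $E$, so it is eventually constant. Then $h_r$ is eventually constant modulo $M$ too. A tail of $(h_r)$ thus lies in one coset $H_{i-1}h$. By induction, the family $F(h_r)=F(h_rh^{-1})F(h)$ is summable on this tail, a contradiction.
\end{proof}

A torsion-free polycyclic group of Hirsch length $n$ is a Poincar\'e duality group of dimension $n$ \cite{bieri}. So Theorems \ref{t-jacobi} and \ref{t-comp} give the following.

\begin{cor}\label{c-poly}
Let $\bar G$ be polycyclic of Hirsch length $n$, and let $\rho(H)$ have finite index in $G$. Then for every $\Phi\in K_w[H]$, over any field, $\Phi(F)$ converges and \eqref{e-jacobi} holds.
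\end{cor}

If $\bar G$ is orientable, for instance nilpotent, we can let $z$ and $c$ represent the fundamental classes. Then $j(F)=\pm[G:\rho(H)]$. The corollary covers $q$-commuting variables, where $\bar G=\ZZ^n$ and $q\in P$. For abelian $G$ it gives Theorem \ref{t-xin} over any field, by \eqref{e-classical} and the substitution of $x_1\cdots x_n\Phi$ for $\Phi$.

\begin{rem}
The composition law fails for free groups. Let $H=G$ be free on $x,y$, with $x>1$ and $yx^{-1}y^{-1}>x^{-1}$, and let $F(x)=x+x^2$ and $F(y)=y$. Every $F(y^rx^{-1}y^{-r})$ has constant term $-1$, so the MN-series $\sum_{r\ge0}y^rx^{-1}y^{-r}$ is not admissible.

One case of \eqref{e-main} is left open. Suppose that every series is admissible and $\hd\bar H=n$, but $\bar H$ is not a Poincar\'e duality group. We do not know whether \eqref{e-main} then holds for all $n$-forms in $K_w[H]\otimes D(H)^{\otimes n}$.
\end{rem}

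\end{document}
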